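# A short elementary proof of the eigenvalue–eigenvector density for the ensemble interpolating classes A and AI†

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crumpton and Mezzadri found the joint density of an eigenvalue and its right eigenvector for a Gaussian ensemble that interpolates between complex Ginibre and complex symmetric matrices. Their proof uses Grassmann integration, a large Pfaffian and computer algebra. We give a self-contained proof of about two pages, valid for all matrix sizes and parameters. The key observation is that conditioning on an eigenpair and removing it leaves a matrix of the same ensemble with one row modified. The mean squared determinant of that matrix is a sum over the cycles through this row.

## 1. The theorem and previous work

Let $N\ge2$, and let $G$ be an $N\times N$ matrix of independent standard complex Gaussians, with $\mathbb E|G_{ij}|^2=1$. For $\tau\in[0,1]$ put

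$$
X=\sqrt{\tfrac{1+\tau}{2}}\;G+\sqrt{\tfrac{1-\tau}{2}}\;G^T,\qquad \sigma=\sqrt{1-\tau^2}.
$$

The diagonal entries $X_{ii}$ and the pairs $(X_{ij},X_{ji})$, $i<j$, are mutually independent, centred, circular Gaussians, with

$$
\mathbb E|X_{ii}|^2=1+\sigma,\qquad \mathbb E|X_{ij}|^2=1,\qquad \mathbb E\,X_{ij}\overline{X_{ji}}=\sigma\qquad(i\ne j). \tag{1}
$$

For every unitary $U$ we have $U^TGU\overset{d}{=}G$ and $U^TG^TU=(U^TGU)^T$. Hence

$$
U^TXU\overset{d}{=}X. \tag{2}
$$

Let $d\omega(v)=\delta(v^\dagger v-1)\,d^{2N}v$, which is half the surface measure on the unit sphere of $\mathbb C^N$. Let $z_1,\dots,z_N$ be the eigenvalues of $X$, with unit right eigenvectors $v_1,\dots,v_N$. The *joint density* $\mathcal P(z,v)$ is defined by

$$
\mathbb E\sum_{j=1}^N h(z_j,v_j)=\int h(z,v)\,\mathcal P(z,v)\,d^2z\,d\omega(v) \tag{3}
$$

for continuous, compactly supported $h\ge0$. Both $h$ and $\mathcal P$ are taken to be independent of the phase of $v$. The total mass of $\mathcal P$ is $N$.

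Throughout, we write

$$
n=N-1,\qquad x=|z|^2,\qquad \nu=v^Tv,\qquad P=\sqrt{1-|\nu|^2},
$$

$$
q_m=\frac{\Gamma(m+1,x)}{m!}=e^{-x}\sum_{j=0}^m\frac{x^j}{j!},\qquad
S_m=\sum_{k=0}^m\sigma^kq_{m-k},\qquad
T_m=\sum_{k=0}^m\sigma^k(m-k)\,q_{m-k}.
$$

**Theorem.** *For every $N\ge2$ and every $\sigma\in[0,1]$,*

$$
\mathcal P(z,v)=\frac{(N-2)!}{\pi^{N+1}(1+\sigma)}\,\exp\Big(\frac{\sigma|\nu|^2x}{1+\sigma}\Big)\,H(P^2), \tag{4}
$$

*where*

$$
H(p)=nS_n+\sigma(\sigma-2)xS_{n-1}\,p-\big(nS_n-(1-\sigma^2)T_n\big)\,p+\sigma^2xS_{n-1}\,p^2. \tag{5}
$$

*Equivalently,*

$$
H(p)=x(1-\sigma p)^2S_{n-1}+\sum_{k=1}^n\big(1-\sigma^2p+(1-p)\sigma^k\big)S_{n-k}. \tag{6}
$$

Formulas (4)–(5) are Theorem 1 of Crumpton and Mezzadri [1]. Their statement prints $P\equiv1-|\nu|^2$. This is a misprint for $P^2\equiv1-|\nu|^2$, which is what their calculation yields; see the remark at the end of Section 2.

### Previous proofs

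Akemann, Fyodorov and Savin [2] proved the symmetric case $\sigma=1$. They combined Fyodorov's Kac–Rice formula [3] with the supersymmetry method and the Wick expansion of a $4\times4$ determinant.

The only proof for general $\sigma$ that I know is the one in [1]. It starts from the same Kac–Rice formula and introduces a Fourier integral, $4N$ Grassmann variables and five complex Hubbard–Stratonovich fields. This produces a $4N\times4N$ Pfaffian, whose square is reduced to a $4\times4$ determinant and expanded in Mathematica. The auxiliary fields are then integrated out.

### What is new

The contribution is a proof that needs none of this machinery. Its main step is the explicit description (10) of the matrix left after conditioning on an eigenpair. The proof also gives the form (6), in which every term is nonnegative. Section 3, which is not needed for the theorem, uses (6) to rederive the edge limits of [1] without second-order expansions.

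The general tools are known, but we prove both lemmas in full.

- Lemma 1 is the Kac–Rice formula stated by Sommers and Iida [4] and proved by Fyodorov [3].
- Splitting off one eigenvector is the incomplete Schur decomposition of Edelman, Kostlan and Shub [5].
- Lemma 2 is a weighted version of the classical cycle-reversal argument for second moments of determinants. It is used, for example, by Tao and Vu [6] for Wigner matrices and by Gayet and Welschinger [7] for complex symmetric matrices.

## 2. Proof of the theorem

We first check that (5) and (6) agree. By definition,

$$
\sum_{m\ge0}S_mt^m=\frac{e^{x(t-1)}}{1-t}\cdot\frac1{1-\sigma t},
$$

where the first factor is $\sum_m q_mt^m$. Applying $t\,\partial_t$ to the first factor only gives $\sum_m T_mt^m$. Applying it to the whole product gives $\sum_m mS_mt^m$. Therefore, for $m\ge1$,

$$
T_m=xS_{m-1}+\sum_{k=1}^mS_{m-k},\qquad
mS_m=xS_{m-1}+\sum_{k=1}^m(1+\sigma^k)S_{m-k}. \tag{7}
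$$

So (6) equals

$$
x(1-\sigma p)^2S_{n-1}+(1-\sigma^2p)(T_n-xS_{n-1})+(1-p)(nS_n-T_n),
$$

which expands to (5).

We now prove (4) with $H$ given by (6). In Steps 1–3 we assume $\sigma<1$, so that $X$ has a Gaussian density $f$ on $\mathbb C^{N\times N}$.

### Step 1. Counting eigenpairs

Write $\chi(t)=\det(t-X)$, and let $f_{Xv}$ denote the density of the vector $Xv$.

**Lemma 1.** *We have*

$$
\mathcal P(z,v)=\frac1\pi\,f_{Xv}(zv)\;\mathbb E\big[\,|\chi'(z)|^2\;\big|\;Xv=zv\,\big]. \tag{8}
$$

*Proof.* Almost surely $X$ has simple spectrum and no eigenvector with first coordinate $0$. Indeed, the exceptions are zeros of the discriminant of $\chi$ or of $\det(e_1,X^Te_1,\dots,(X^T)^{n}e_1)$, and both are nonzero polynomials in $X$. So we may write each eigenvector as $\tilde v=(1,u)^T$ with $u\in\mathbb C^n$, and put $v=\tilde v/|\tilde v|$.

Split $X=(X_1,X')$ into its first column and the remaining columns. The equation $X\tilde v=z\tilde v$ says that

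$$
X_1=F(z,u):=z\tilde v-X'u.
$$

When it holds, a column operation gives

$$
\chi(t)=(t-z)\det\big(\tilde v,(t-X)e_2,\dots,(t-X)e_N\big).
$$

At $t=z$, the columns on the right are the partial derivatives of $F$. So for fixed $X'$, the holomorphic map $F:\mathbb C^N\to\mathbb C^N$ has real Jacobian $|\chi'(z)|^2$.

Change variables from $X_1$ to $(z,u)$, counting all preimages (the area formula). The left side of (3) becomes

$$
\int h(z,v)\Big(\int f(z\tilde v-X'u,\,X')\,|\chi'(z)|^2\,dX'\Big)\,d^2z\,d^{2n}u .
$$

The pair $(X\tilde v,X')$ has density $(y,X')\mapsto f(y-X'u,X')$. Hence the inner integral is the conditional expectation in (8) multiplied by $f_{X\tilde v}(z\tilde v)=|\tilde v|^{-2N}f_{Xv}(zv)$.

Finally, $d\omega=\pi|\tilde v|^{-2N}d^{2n}u$ on phase-invariant functions. To see this, substitute $v=\lambda\tilde v$ in the definition of $\omega$ and use

$$
\int_{\mathbb C}\delta(|\lambda|^2|\tilde v|^2-1)\,|\lambda|^{2n}\,d^2\lambda=\pi|\tilde v|^{-2N}.\qquad\square
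$$

### Step 2. Conditioning changes one row

The right side of (8) is unchanged when $v$ is multiplied by a phase. By (2), it is also unchanged when $v$ is multiplied by a real orthogonal matrix. Choose the phase so that $\nu\ge0$. Then $\operatorname{Re}v\perp\operatorname{Im}v$, so we may assume

$$
v=(\cos\theta,\ i\sin\theta,\ 0,\dots,0)^T,\qquad 0\le\theta\le\pi/4.
$$

Thus $\nu=\cos2\theta$ and $P=\sin2\theta$. Put

$$
U=\begin{pmatrix}\cos\theta&i\sin\theta\\ i\sin\theta&\cos\theta\end{pmatrix}\oplus I_{N-2},
\qquad\text{so that}\qquad
U^{\pm2}=\begin{pmatrix}\nu&\pm iP\\ \pm iP&\nu\end{pmatrix}\oplus I_{N-2}.
$$

The matrix $U$ is unitary and symmetric, and $Ue_1=v$. By (2), $Y=UXU$ has the same law as $X$. Since $Ye_1=UXv$, the condition $Xv=zv$ just fixes the first column of $Y$:

$$
Ye_1=zU^2e_1=z\,(\nu,\ iP,\ 0,\dots,0)^T.
$$

The entries of this column are independent, with variances $1+\sigma,1,\dots,1$. Hence

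$$
f_{Xv}(zv)=\frac{\exp\big(-\frac{\nu^2x}{1+\sigma}-P^2x\big)}{\pi^N(1+\sigma)}
=\frac{e^{-x}}{\pi^N(1+\sigma)}\exp\Big(\frac{\sigma\nu^2x}{1+\sigma}\Big). \tag{9}
$$

Under the condition, the matrix $U^{-1}XU=U^{-2}Y$ has first column $ze_1$. Therefore $|\chi'(z)|=|\det M|$, where $M$ is the block of $U^{-2}Y-z$ with rows and columns $2,\dots,N$.

By (1), for $j\ge2$ we can write $Y_{1j}=\sigma Y_{j1}+\tau g_j$. Here the $g_j$ are independent standard complex Gaussians, independent of the first column of $Y$ and of the block $(Y_{kj})_{k,j\ge2}$. That block is also independent of the first column. So the conditioning leaves the law of the block and the $g_j$ unchanged, and sets $Y_{1j}=i\sigma Pz\,\delta_{2j}+\tau g_j$.

Row $2$ of $U^{-2}Y$ has entries $\nu Y_{2j}-iPY_{1j}$, and the later rows are those of $Y$. Thus, conditionally,

$$
\boxed{\;M_{2j}=\nu Y_{2j}-i\tau P\,g_j-(1-\sigma P^2)\,z\,\delta_{2j},\qquad
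M_{kj}=Y_{kj}-z\,\delta_{kj}\quad(k\ge3).\;} \tag{10}
$$

The diagonal entries and the pairs $(M_{jk},M_{kj})$ are still mutually independent, and the pairs are still centred circular Gaussians. Only the moments involving row $2$ differ from those of $Y-z$. Using $\nu^2+\tau^2P^2=1-\sigma^2P^2$, we get, for $j\ge3$,

$$
\begin{gathered}
\mathbb E|M_{2j}|^2=1-\sigma^2P^2,\qquad \mathbb E\,M_{2j}\overline{M_{j2}}=\nu\sigma,\\
\mathbb E|M_{22}|^2=1-\sigma^2P^2+\nu^2\sigma+x(1-\sigma P^2)^2.
\end{gathered} \tag{11}
$$

### Step 3. Summing over cycles

**Lemma 2.** *Let $A$ be a random square matrix whose diagonal entries and pairs $(A_{ij},A_{ji})$, $i<j$, are mutually independent. Suppose that the diagonal entries are square integrable and the pairs are centred circular Gaussians. Then*

$$
\mathbb E|\det A|^2=\sum_{\alpha}\ \prod_{C\text{ a cycle of }\alpha}W(C),
$$

*where $\alpha$ runs over all permutations. A fixed point $i$ has weight $\mathbb E|A_{ii}|^2$, and a longer cycle has weight*

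$$
W(C)=\prod_{(i\to j)\in C}\mathbb E|A_{ij}|^2+\prod_{(i\to j)\in C}\mathbb E\,A_{ij}\overline{A_{ji}}.
$$

*Proof.* Put $A_\alpha=\prod_iA_{i\alpha(i)}$, so that

$$
|\det A|^2=\sum_{\alpha,\beta}\operatorname{sgn}(\alpha\beta)\,A_\alpha\overline{A_\beta}.
$$

Multiplying one pair $(A_{ij},A_{ji})$ by a phase preserves the law of $A$. Hence $\mathbb EA_\alpha\overline{A_\beta}=0$ unless $\alpha$ and $\beta$ use each undirected edge $\{i,j\}$ equally often. This means that $\beta$ is obtained from $\alpha$ by reversing some cycles of length at least $3$. The signs then agree, and by independence the sum over $\beta$ factors over the cycles of $\alpha$.

A fixed point contributes $\mathbb E|A_{ii}|^2$. A cycle of length at least $3$ contributes the two terms of $W(C)$, one for each orientation in $\beta$. By Wick's formula, a $2$-cycle contributes

$$
\mathbb E|A_{ij}A_{ji}|^2=\mathbb E|A_{ij}|^2\,\mathbb E|A_{ji}|^2+|\mathbb E\,A_{ij}\overline{A_{ji}}|^2=W(C).\qquad\square
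$$

Apply the lemma to $M$. By (1) and (11), a cycle of length $k$ has weight

$$
\begin{aligned}
w_k&=1+\sigma^k+x\,\delta_{k1}&&\text{if it avoids the index }2,\\
w_k^*&=1-\sigma^2P^2+\nu^2\sigma^k+x(1-\sigma P^2)^2\,\delta_{k1}&&\text{if it contains the index }2.
\end{aligned}
$$

Let $m!\,d_m$ be the total weight of the permutations of $m$ points when every $k$-cycle has weight $w_k$. There are $(m-1)!/(m-k)!$ cycles of length $k$ through a given point. Hence

$$
d_0=1,\qquad m\,d_m=\sum_{k=1}^mw_k\,d_{m-k}.
$$

This is the second recurrence in (7), and $S_0=e^{-x}$. So $d_m=e^xS_m$.

The same count, applied to the cycle through the index $2$, gives

$$
\mathbb E|\det M|^2=(n-1)!\sum_{k=1}^nw_k^*\,d_{n-k}=(N-2)!\;e^x\,H(P^2), \tag{12}
$$

with $H$ as in (6). Substituting (9) and (12) into (8) proves (4) for $\sigma<1$.

### Step 4. The endpoint $\sigma=1$

Keep $G$ fixed and let $\sigma\uparrow1$ in (3). The limiting symmetric matrix almost surely has simple spectrum, because the discriminant does not vanish identically on symmetric matrices. So the eigenvalues and eigenlines converge almost surely. Since $\sum_jh(z_j,v_j)\le N\sup h$, the left side of (3) converges to its value at $\sigma=1$.

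The right side converges too, because (4) is jointly continuous in $(\sigma,z,v)$ and $h$ has compact support. This proves the theorem. $\blacksquare$

**Remark (the misprint).** For $\sigma>0$, formula (6) shows that $H$ is strictly decreasing on $[0,1]$. Reading $P=1-|\nu|^2$ literally would therefore increase (4) almost everywhere, and give total mass greater than $N$.

## 3. Consequences

### The eigenvalue density

For $N\ge2$ and continuous $\psi$, we use the sphere integral [2, 3]

$$
\int\psi(1-|v^Tv|^2)\,d\omega(v)=\frac{\pi^N}{2\,(N-2)!}\int_0^1\psi(p)\,p^{(N-3)/2}\,dp .
$$

With $\lambda=\sigma x/(1+\sigma)$, the theorem gives the eigenvalue density

$$
\rho_N(z)=\frac1{2\pi(1+\sigma)}\int_0^1K(p)H(p)\,dp,\qquad K(p)=p^{(N-3)/2}e^{\lambda(1-p)}. \tag{13}
$$

Let $J_j=\int_0^1p^jK(p)\,dp$. Integration by parts gives $(n/2+j)J_j=1+\lambda J_{j+1}$. Inserting (5) and eliminating $J_0$ and $J_2$, we find

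$$
\begin{aligned}
\rho_N(z)={}&\frac{S_n}{\pi(1+\sigma)}-\frac{\sigma S_{n-1}}{2\pi}\\
&+\frac{J_1}{2\pi(1+\sigma)}\Big[\sigma\Big(\tfrac{(N+1)(1+\sigma)}2+(\sigma-2)x\Big)S_{n-1}+(2\lambda-n)S_n+(1-\sigma^2)T_n\Big].
\end{aligned}
$$

Since $J_1=e^\lambda\lambda^{-(N+1)/2}\gamma\big(\tfrac{N+1}2,\lambda\big)$ and $q_n=S_n-\sigma S_{n-1}$, this is Corollary 2 of [1].

### The edge limits

**Corollary** ([1, Corollaries 4 and 5]). *Let $|z|=\sqrt N+\eta$ with $\eta\in\mathbb R$ fixed, and put $Q_0=\frac12\operatorname{erfc}(\sqrt2\,\eta)$. As $N\to\infty$:*

*(a) If $\sigma<1$ is fixed, then $\rho_N(z)\to Q_0/\pi$.*

*(b) If $\sigma=1-\kappa/\sqrt N$ with $\kappa>0$ fixed, then*

$$
\rho_N(z)\to\frac{3Q_0-L}{4\pi}+\frac{e^{\xi^2}(1+\operatorname{erf}\xi)}{4\sqrt\pi}\Big[\sqrt{\tfrac2\pi}\,e^{-2\eta^2}-\xi Q_0-(\xi+\kappa)L\Big],
$$

*where $\xi=\eta-\kappa/4$ and $L=\frac12e^{2\eta\kappa+\kappa^2/2}\operatorname{erfc}\big((2\eta+\kappa)/\sqrt2\big)$.*

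*Proof.* Put $\varphi(t)=(2\pi)^{-1/2}e^{-(2\eta+t)^2/2}$ and $Q(t)=\int_t^\infty\varphi$, so that $Q(0)=Q_0$. We have $q_m=\Pr(Z\le m)$ for a Poisson variable $Z$ of mean $x$. The central limit theorem and Markov's inequality for $e^{-Z/\sqrt N}$ give

$$
q_{N-j}\to Q(t)\ \text{ if } j/\sqrt N\to t,\qquad q_{N-j}\le Ce^{-j/\sqrt N}\quad(0\le j\le N). \tag{14}
$$

(a) Set $p=1-y/N$ in (13). By (14), $S_{n-1}\to Q_0/(1-\sigma)$ and $\sum_{k=1}^nS_{n-k}=O(\sqrt N)$. So by (6), $H/N$ is uniformly bounded and tends to $(1-\sigma)Q_0$. Also

$$
K\to\exp\Big(-\frac{(1-\sigma)y}{2(1+\sigma)}\Big),
$$

and $K\le e^{-cy}$ for some $c>0$ and all large $N$. Dominated convergence gives (a).

(b) Set $p=1-y/\sqrt N$. By (14), the Riemann sums $N^{-1/2}S_{n-1}$, $N^{-1}\sum_kS_{n-k}$ and $N^{-1}\sum_k\sigma^kS_{n-k}$ converge respectively to

$$
s=\int_0^\infty e^{-\kappa t}Q(t)\,dt,\qquad
a=\int_0^\infty\frac{1-e^{-\kappa t}}\kappa\,Q(t)\,dt,\qquad
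b=\int_0^\infty te^{-\kappa t}Q(t)\,dt.
$$

So by (6), $H/\sqrt N$ is uniformly $O(1+y^2)$ and tends to $(\kappa+y)^2s+(2\kappa+y)a+yb$.

Since $\lambda=N/2+\xi\sqrt N+O(1)$, we have $K\to e^{\xi y-y^2/4}$. The inequality $\log(1-u)\le-u-u^2/2$ gives $K\le e^{Cy-y^2/8}$ for large $N$. By dominated convergence,

$$
4\pi\rho_N(z)\to sI_2+(2\kappa s+a+b)I_1+(\kappa^2s+2\kappa a)I_0,\qquad I_j=\int_0^\infty y^je^{\xi y-y^2/4}\,dy. \tag{15}
$$

It remains to evaluate the integrals. Completing squares gives $I_0=\sqrt\pi\,e^{\xi^2}(1+\operatorname{erf}\xi)$ and $L=\int_0^\infty e^{-\kappa t}\varphi(t)\,dt$. Integration by parts gives

$$
I_1=2+2\xi I_0,\qquad I_2=2I_0+2\xi I_1,
$$

$$
\kappa s=Q_0-L,\qquad \kappa a=\varphi(0)-2\eta Q_0-s,\qquad \kappa b=s+(2\eta+\kappa)L-\varphi(0).
$$

In particular $a+b=L-2\eta s$. With these values, the limit in (15) equals

$$
3Q_0-L+I_0\big[2\varphi(0)-\xi Q_0-(\xi+\kappa)L\big],
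$$

which is (b). $\square$
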